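# An exact relativistic five-quark equation and a sharp mass bound for u, d pentaquarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four quarks and an antiquark with separable pair forces are treated in a Poincaré-invariant framework. The bound-state problem is reduced, without approximation, to one equation for one antisymmetric amplitude. Its kernel is compact and self-adjoint, and it has no spurious solutions. A lower bound on the pentaquark mass is derived from two-body data. No state lies below the five-quark threshold when the meson and diquark forces are at most 4/5 and 2/5 of their binding strengths, and neither constant can be raised. The forces of Gerasyuta and Kochkin meet this condition, so their thirteen masses between 1453 and 2000 MeV are not bound states of the exact equation.

## I. Introduction

The hidden-charm states observed by LHCb [1] renewed interest in the five-quark problem. It is usually solved either nonrelativistically or with approximations of unknown error.

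Gerasyuta and Kochkin [2] wrote relativistic five-quark equations in the dispersion relation technique. They kept four subamplitudes, did not extract three- and four-particle singularities, and evaluated the integral equations at one point of the Dalitz plot. With a quark mass $m=410$ MeV and unbound pairs, they found thirteen masses below the threshold $5m=2050$ MeV.

Lazauskas, Kezerashvili and Filikhin [3] solved the nonrelativistic Faddeev–Yakubovsky equations for four identical particles and a fifth, which require 16 coupled amplitudes. Kamada [4] derived Poincaré-invariant Yakubovsky equations for four bodies. Eichmann, Peña and Torres [5] solved a five-body Bethe–Salpeter equation for scalars in a pole approximation. Single connected equations are also known. Weinberg's equation has spurious solutions, while ordered products of subsystem operators avoid them but break the permutation symmetry [6].

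Song, Wu and Zhu [7] surveyed nonrelativistic pentaquarks variationally, which bounds the masses from above. Lower bounds come from Hall–Post inequalities. These have been applied to tetraquarks with color mixing [8] and to semirelativistic bosons [9]. Richard and Fleck [10] used them to show that $N$ nonrelativistic bosons need at least $2/N$ of the two-body binding strength. For five particles this gives $2/5$.

The present paper obtains three results for the relativistic $qqqq\bar q$ system.

1. A single exact equation, Eq. (7), respects the Pauli principle, has no spurious solutions and counts the bound states.
2. The mass inequality (11) holds with relativistic kinematics and full color mixing. It raises the constant $2/5$ to $4/5$ in the meson channel, and its constants are optimal.
3. With the pair amplitudes and parameters of [2], no state exists below 2050 MeV.

We know of no earlier form of these results. Section II derives the equation and the inequality, Section III applies them, and Section IV states their limits. Appendix A proves compactness, Appendix B proves a color inequality, and Appendix C gives a light-front bound.

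## II. Pentaquark amplitudes

Particles 1–4 are quarks and particle 5 is the antiquark. All have mass $m$ and energy $\omega_i=(m^2+\mathbf p_i^2)^{1/2}$. The pair amplitudes of [2] are

$$T_n(z)=\frac{G_n^2}{1-B_n(z)},\qquad B_n(z)=\int_{4m^2}^{\Lambda m^2}\frac{ds}{\pi}\,\frac{\rho_n(s)G_n^2(s)}{s-z}.\tag{1}$$

Here $n$ runs over color-singlet meson channels and color-antitriplet diquark channels, $\rho_n$ is the phase space and $G_n$ is the vertex function.

These amplitudes are generated by the two-body squared-mass operator $s+v$, where $s$ is the free invariant mass squared and

$$v=-\sum_{n,\lambda}|f_{n\lambda}\rangle\langle f_{n\lambda}|,\qquad f_{n\lambda}=\left(\rho_nG_n^2/\pi\right)^{1/2}\theta(\Lambda m^2-s)\,Y_{n\lambda}.\tag{2}$$

The $Y_{n\lambda}$ are orthonormal angle, spin, isospin and color functions, and the radial measure is $ds$. Indeed, $\langle f_{n\lambda}|(s-z)^{-1}|f_{n'\lambda'}\rangle=\delta_{nn'}\delta_{\lambda\lambda'}B_n(z)$, so the scattering series sums to Eq. (1).

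In this section $v$ may be any self-adjoint finite-rank force with $s+v\ge0$ that conserves angular momentum, parity, isospin and color and commutes with the exchange of two quarks.

We embed the pairs in the five-body rest frame, $\sum\mathbf p_i=0$, by the standard construction [4, 11]:

$$M=M_0+\sum_{i<j}V_{ij},\qquad M_0=\sum_i\omega_i,\tag{3}$$

$$V_{ij}=\sqrt{s_{ij}+v_{ij}+\mathbf q^2}-\sqrt{s_{ij}+\mathbf q^2},\qquad \mathbf q=\mathbf p_i+\mathbf p_j.\tag{4}$$

The pair variables include the Wigner rotations of the spins. Since $M$ is rotationally invariant, it defines a unitary representation of the Poincaré group. Each $V_{ij}$ is bounded (Appendix A). We write $\mathcal H$ for the color-singlet states and $\mathcal H_A$ for those that are antisymmetric in the four quarks.

### The five-quark equation

Let $a$ be a partition of the particles into $n_a\ge2$ clusters. The operator $M_a$ keeps only the interactions inside the clusters, and $\mathcal H_a\supset\mathcal H_A$ consists of the singlet states antisymmetric within each cluster. The threshold $E_{\rm th}\le5m$ is the lowest point of the spectra of all the $M_a$ on their spaces $\mathcal H_a$.

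For $E<E_{\rm th}$ define

$$U_{ij}=(M_0-E)^{-1/2}V_{ij}(M_0-E)^{-1/2},\qquad W=1+\sum_{i<j}U_{ij}.\tag{5}$$

Define $W_a$ in the same way, keeping only the pairs inside the clusters of $a$.

Put $\Delta=E_{\rm th}-E$ and $C=\sum\|V_{ij}\|$. On $\mathcal H_a$ we have both $M_a-E\ge\Delta$ and $M_a-E\ge M_0-E-C$. A convex combination gives $W_a\ge\delta$, where $\delta=\Delta/(\Delta+C)>0$. We may therefore form

$$L(E)=\sum_a c_a\ln W_a,\qquad c_a=(-1)^{n_a}(n_a-1)!\,.\tag{6}$$

The sum is permutation invariant, so it maps $\mathcal H_A$ into itself. It involves only subsystems of at most four particles. The coefficients are the usual cluster coefficients [12]. Exponentials of such sums of logarithms were used for another purpose, the restoration of cluster separability, in [13].

The five-quark equation is

$$\Phi=K(E)\,\Phi,\qquad K(E)=1-e^{-L/2}\,W\,e^{-L/2},\qquad \Phi\in\mathcal H_A.\tag{7}$$

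**Result 1.** *For $E<E_{\rm th}$ the kernel $K(E)$ is compact and self-adjoint. The map $\Psi=(M_0-E)^{-1/2}e^{-L/2}\Phi$ is a one-to-one correspondence between solutions of Eq. (7) and pentaquark states of mass $E$. The number of pentaquarks lighter than $E$ equals the number of eigenvalues of $K(E)$ above 1, counting multiplicities.*

*Proof.* Let $F$ be a polynomial and expand $F(W)$ in products of the $U_{ij}$. The pairs in a given product join the particles into the clusters of some partition $a_0$. The product occurs in $F(W_a)$ exactly when $a$ equals $a_0$ or is coarser.

If $a_0$ has 2, 3, 4 or 5 clusters, the sum of $c_a$ over these $a$ is respectively
$$1,\qquad 3-2,\qquad 7-12+6,\qquad 15-50+60-24,$$
which is 1 in each case. All disconnected products therefore cancel in

$$F(W)-\sum_a c_aF(W_a).\tag{8}$$

The connected products are compact by Appendix A. By uniform polynomial approximation, (8) is compact for every continuous $F$.

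Choose $F_1(x)=\ln\max(x,\delta)$ and $F_2(x)=\max(x,\delta)-x$. On vectors of $\mathcal H_A$ we have $F_1(W_a)=\ln W_a$ and $F_2(W_a)=0$. Hence $L-F_1(W)$ and $F_2(W)$ are compact on $\mathcal H_A$. Since $e^{F_1(W)}=W+F_2(W)$, the operator $e^L-W$ is compact. So is $K=e^{-L/2}(e^L-W)e^{-L/2}$, which is evidently self-adjoint.

The exponential is invertible, so $\Phi\mapsto\Psi$ is a bijection of $\mathcal H_A$ onto the form domain of $M$ in $\mathcal H_A$. Moreover,

$$\langle\Phi',(1-K)\Phi\rangle=\langle\Psi',(M-E)\Psi\rangle.\tag{9}$$

The two forms thus have corresponding null spaces. By the min–max principle they also have the same number of negative directions, as in the Birman–Schwinger argument. This number is finite because $K$ is compact. In particular, the spectrum of $M$ below $E_{\rm th}$ is discrete. ∎

The nontrivial terms of Eq. (6) fall into ten classes under quark permutations. Four contain only interacting pairs and have the structure of the four subamplitudes of [2]. The other six contain a three- or four-particle cluster.

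### The mass inequality

Let $P_i$ project the pair $(i5)$ on the color singlet, and let $Q_{ij}$ project two quarks on the antitriplet. Suppose that, for some $0\le\mu_M,\mu_D\le2m$,

$$v_{i5}\ge-\tfrac45P_i\,(s_{i5}-\mu_M^2),\qquad v_{ij}\ge-\tfrac25Q_{ij}\,(s_{ij}-\mu_D^2).\tag{10}$$

Thus $\mu_M$ may be taken as the lightest meson mass when the force is multiplied by $5/4$, and $\mu_D$ as the lightest diquark mass when it is multiplied by $5/2$. Each equals $2m$ if that pair remains unbound. Repulsion in the octet and sextet channels is allowed.

**Result 2.** *Under Eq. (10), for every spin, parity and isospin,*

$$M\ \ge\ 5m-\tfrac{16}{15}(2m-\mu_M)-\tfrac85(2m-\mu_D).\tag{11}$$

*Proof.* Write either condition in Eq. (10) as $v\ge-b_{ij}\Pi_{ij}(s-\mu^2)$, where $\Pi_{ij}$ is the color projector. On the range of $\Pi_{ij}$,
$$s+v+\mathbf q^2\ge(1-b_{ij})(s+\mathbf q^2)+b_{ij}(\mu^2+\mathbf q^2).$$
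The square root is operator monotone and concave, and $(s+\mathbf q^2)^{1/2}=\omega_i+\omega_j$. Also $(4m^2+\mathbf q^2)^{1/2}-(\mu^2+\mathbf q^2)^{1/2}\le2m-\mu$. Therefore

$$V_{ij}\ge-b_{ij}\Pi_{ij}\,(t_{ij}+2m-\mu),\qquad t_{ij}=\omega_i+\omega_j-\sqrt{4m^2+\mathbf q^2}.\tag{12}$$

The right side does not act on spin, so the Wigner rotations drop out.

Next we use the Lévy–Khintchine representation of the kinetic energy (see [14]):

$$\tau(\mathbf p)=\sqrt{m^2+\mathbf p^2}-m=\int d\nu(\mathbf r)\,(1-\cos\mathbf p\cdot\mathbf r),\qquad d\nu\ge0.\tag{13}$$

It follows from $\tau=(4\pi)^{-1/2}\int_0^\infty du\,u^{-3/2}e^{-m^2u}(1-e^{-u\mathbf p^2})$ on writing $e^{-u\mathbf p^2}$ as the Fourier transform of a Gaussian.

Put $\phi_i=\mathbf p_i\cdot\mathbf r/2$ and $x_i=\sin\phi_i$, so that $\tau(\mathbf p_i)=2\int d\nu\,x_i^2$. Since $t_{ij}=\tau(\mathbf p_i)+\tau(\mathbf p_j)-2\tau(\mathbf q/2)$,

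$$\begin{aligned}t_{ij}&=\int d\nu\,[\,2\cos(\phi_i+\phi_j)-\cos2\phi_i-\cos2\phi_j\,]\\&=\int d\nu\,[\,(x_i-x_j)^2-(\cos\phi_i-\cos\phi_j)^2\,]\ \le\ \int d\nu\,(x_i-x_j)^2.\end{aligned}\tag{14}$$

This reduces the relativistic problem to a quadratic one. Appendix B proves that, on color singlets and for any real $x_1,\dots,x_5$ with mean $\bar x$,

$$\frac45\sum_{i\le4}P_i(x_i-x_5)^2+\frac25\sum_{i<j\le4}Q_{ij}(x_i-x_j)^2\ \le\ 2\sum_{i=1}^5(x_i-\bar x)^2.\tag{15}$$

The right side is at most $2\sum x_i^2$. Integrating over $d\nu$ gives
$$\sum_{i<j} b_{ij}\Pi_{ij}t_{ij}\le\sum_i\tau(\mathbf p_i)=M_0-5m.$$
Finally, $\sum P_i=4/3$ and $\sum Q_{ij}=4$ on singlets (Appendix B). Summing Eq. (12) over the pairs gives Eq. (11). ∎

### Optimality

**Result 3.** *Let $b\ge4/5$ and $b'\ge2/5$, with at least one inequality strict. Then there are finite-rank forces with*
$$v_{i5}\ge-bP_i(s_{i5}-4m^2),\qquad v_{ij}\ge-b'Q_{ij}(s_{ij}-4m^2),$$
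*for which $E_{\rm th}=5m$ and a pentaquark of mass below $5m$ exists.*

Such a state is Borromean, since it is bound although none of its subsystems is.

*Proof.* It suffices to treat $(b,b')$ close to $(4/5,2/5)$.

By Appendix B, equality in Eq. (15) with nonconstant $x$ requires nonzero terms for the pairs $15,25,13,14,23,24$, up to relabeling of the quarks. These pairs connect all five particles. Hence Eq. (15) is strict when its left side is restricted to the pairs inside the clusters of any $a$. The normalized color vectors and the normalized $x$ with $\bar x=0$ form a compact set, so these restricted inequalities survive a small increase of the constants. The proof of Result 2 then gives $M_a\ge5m$, and so $E_{\rm th}=5m$.

Now consider the multiplicative force $v^\infty=-b_{ij}\Pi_{ij}h$, where $h=(s-4m^2)\theta(\Lambda m^2-s)$ and $b_{ij}$ is $b$ or $b'$. Take the extremal color vector of Appendix B and momenta $\mathbf p_i=\epsilon(x_i-\bar x)\mathbf n$, with $x=(3,3,1,1,0)$ and $|\mathbf n|=1$. Then
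$$\sum(x_i-\bar x)^2=\tfrac{36}5,\qquad \sum\langle P_i\rangle(x_i-x_5)^2=\sum\langle Q_{ij}\rangle(x_i-x_j)^2=12.$$
To leading order $V_{ij}=-b_{ij}\Pi_{ij}(\mathbf p_i-\mathbf p_j)^2/4m$, so

$$\langle M^\infty\rangle=5m-\frac{3\epsilon^2}{m}\left(b+b'-\frac65\right)+O(\epsilon^4).\tag{16}$$

For small $\epsilon$ this is below $5m$, and it stays so on an open set of momenta. Choose a ball in that set whose 24 images under quark permutations are disjoint. Antisymmetrizing a function supported in the ball gives $\Psi\in\mathcal H_A$ with $\langle M^\infty\rangle<5m$.

Finally take $v^{(N)}=-b_{ij}\Pi_{ij}h^{1/2}E_Nh^{1/2}$. Here the $E_N$ are finite-rank projectors in the relative momentum, invariant under rotations and reflection, that increase to 1. These forces obey the required inequalities and converge strongly to $v^\infty$. By Eq. (A1) the $V_{ij}$ also converge strongly. For large $N$ the expectation of $M$ in $\Psi$ is thus below $E_{\rm th}$, and Result 1 yields a bound state. ∎

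## III. Calculation results

For the force (2), Bessel's inequality applied to the orthogonal vectors $(s-\mu^2)^{-1/2}f_{n\lambda}$ gives $v\ge-[\max_nB_n(\mu^2)]\,\Pi\,(s-\mu^2)$. The conditions (10) therefore hold when

$$B_n(\mu_M^2)\le\tfrac45\ \ \text{(mesons)},\qquad B_n(\mu_D^2)\le\tfrac25\ \ \text{(diquarks)}.\tag{17}$$

Reference [2] uses the coupling $g=0.417$, with $\Lambda=16.5$ for the nucleon-type states and $\Lambda=20.12$ for the $\Delta$-type states. We take its Eq. (2) and Tables III and IV as printed, with the cutoff in units of $m^2$ as in [15]. All pairs are then unbound, as [2] states.

Set $R=\sqrt{\Lambda(\Lambda-4)}$ and $\ell=\ln[(\Lambda-2+R)/2]$. The threshold values follow from
$$\int_4^\Lambda\frac{ds}{\sqrt{s(s-4)}}=\ell,\qquad \int_4^\Lambda\frac{s\,ds}{\sqrt{s(s-4)}}=R+2\ell,$$
and are listed in Table I. The largest meson value is $0.797<4/5$, and the largest diquark value is $0.398<2/5$. Equation (17) thus holds with $\mu_M=\mu_D=2m$ for both cutoffs, even with all seven channels acting together. Result 2 gives

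$$M\ge5m=2050\ \text{MeV}.\tag{18}$$

Equation (7) therefore has no solution at any of the thirteen masses of [2]. The same conclusion holds for every $g\le12\pi/(5R)$, which is $0.525$ and $0.418$ (rounded down) for the two cutoffs.

A weaker bound does not depend on the normalization of $g$. For $0<\sigma<4$ and $\gamma=\sqrt{4/\sigma-1}$, the substitution $\beta=\sqrt{1-4/s}$ gives

$$B_{0^{-+}}(\sigma m^2)=2B_{0^+}(\sigma m^2)=\frac g{3\pi}\left[R-(4-\sigma)\ell-2(\sigma-2)\gamma\arctan\frac R{\Lambda\gamma}\right].\tag{19}$$

At $\sigma=3.15$ this is $0.756$ and $0.794$ of its threshold value for the two cutoffs. By Table I, the other meson channels are below $0.69\,B_{0^{-+}}(4m^2)$, and the $1^+$ diquark is below $0.30\,B_{0^{-+}}(4m^2)$. So whenever no pair is bound, Eq. (17) holds with $\mu_M^2=\mu_D^2=3.15\,m^2$. Equation (11) then gives $M>1800$ MeV, which already excludes eight of the thirteen masses.

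For $g=0.417$, the exclusion of all thirteen is not special to the embedding (3). In light-front dynamics, Appendix C gives $M\ge2050$ MeV for the nucleon-type parameters and $M>2020$ MeV for the $\Delta$-type parameters. The largest masses of these two types in [2] are 2000 and 1950 MeV.

The proof also identifies the color state that saturates the bound. It is $[(qq)_6\bar q]_3(qq)_{\bar3}$, the triquark–diquark color structure proposed on other grounds by Karliner and Lipkin [16]. In this state the quark–antiquark pairs supply two thirds of the attraction.

## IV. Conclusion

The relativistic five-quark problem with pair forces is equivalent, below the first threshold, to the single equation (7). Its spectrum obeys the bound (11). The strengths $4/5$ and $2/5$ mark the exact onset of Borromean pentaquark binding within the class of finite-rank forces.

For the pair amplitudes of [2], the spectrum below $5m$ is empty. The poles found there thus depend on the approximate five-body equations. They are not produced by the pair amplitudes in either form of dynamics considered here.

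These statements concern a valence model without confinement, annihilation or many-body forces. They say nothing about resonances above threshold, and they do not exclude pentaquarks in QCD. Result 3 shows optimality over the class of forces, not for each vertex function. Equation (11) gives no information when the forces are so strong that Eq. (10) fails even for $\mu=0$. We have not solved Eq. (7) numerically.

## APPENDIX A

We show that a product of the $U_{ij}$ is compact when its pairs connect all five particles.

The integral representation of the square root gives

$$V_{ij}(\mathbf q)=\frac1\pi\int_0^\infty d\lambda\,\lambda^{1/2}\,(s+v+\mathbf q^2+\lambda)^{-1}\,v\,(s+\mathbf q^2+\lambda)^{-1}.\tag{A1}$$

The integrand has norm at most $\|v\|\lambda^{-1/2}(4m^2+\mathbf q^2+\lambda)^{-1}$. Hence $V_{ij}(\mathbf q)$ is compact in the relative variables, is norm continuous in $\mathbf q$, and satisfies $\|V_{ij}(\mathbf q)\|\le\|v\|(4m^2+\mathbf q^2)^{-1/2}$. Passing to single-particle variables is a unitary map that is strongly continuous in $\mathbf q$, so it preserves these properties.

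Thus $V_{ij}$ is a norm limit of finite sums $\chi(\mathbf q)|\varphi\rangle\langle\varphi'|$, where $\chi,\varphi,\varphi'$ are continuous and compactly supported. Also $(M_0-E)^{-1/2}$ is a uniform limit of compactly supported functions. It therefore suffices to replace each $U_{ij}$ by an operator

$$\psi(p)\mapsto\int d^3l\;u(p,\mathbf l)\,\psi(p+\mathbf l\,e_{ij}),\tag{A2}$$

where the matrix $u$ is bounded and compactly supported. The shift adds $\mathbf l$ to $\mathbf p_i$ and subtracts it from $\mathbf p_j$.

A connected product contains four pairs that form a spanning tree. Their four shifts can be traded, by an invertible linear change of variables, for the twelve components of the argument of $\psi$. Integration over the remaining shifts leaves a bounded kernel of compact support. The product is therefore a Hilbert–Schmidt operator.

## APPENDIX B

**Color algebra.** The singlet space is three-dimensional. It is spanned by the unit vectors
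$$e_i=(-1)^i\,\delta_{c_i}^{c_5}\,\epsilon_{c_jc_kc_l}/\sqrt{18},$$
where $j<k<l$ are the other quarks. They satisfy $\sum e_i=0$ and $\langle e_i,e_j\rangle=-1/3$ for $i\ne j$. On this space $P_i=|e_i\rangle\langle e_i|$, and a permutation $\pi$ sends $e_i$ to $\mathrm{sgn}(\pi)\,e_{\pi(i)}$.

All these matrices are real, so it suffices to test Eq. (15) on a real unit vector $\xi$. Put $w_i=\frac{\sqrt3}2\langle e_i,\xi\rangle$. Then $\sum w_i=0$ and $\sum w_i^2=1$. Since $Q_{ij}=\frac12[1-(ij)]$,

$$\langle P_i\rangle=\tfrac43w_i^2,\qquad \langle Q_{ij}\rangle=1-\tfrac12(w_i-w_j)^2.\tag{B1}$$

Summation gives

$$\sum_iP_i=\tfrac43,\qquad \sum_{j\ne i}Q_{ij}=\tfrac52-\tfrac32P_i,\qquad \sum_{i<j}Q_{ij}=4.\tag{B2}$$

**Proof of Eq. (15).** Put $z_i=x_i-x_5$ and use $5\sum(x_i-\bar x)^2=\sum_{i<j\le5}(x_i-x_j)^2$. The right side of Eq. (15) minus the left side equals $\frac25D$, where

$$D=\sum_{i\le4}\left(1-\tfrac83w_i^2\right)z_i^2+\tfrac12\sum_{i<j\le4}(w_i-w_j)^2(z_i-z_j)^2.\tag{B3}$$

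Write $z_i=d+y_i$ with $\sum y_i=0$, and set $S=\sum w_i^2y_i^2$ and $H=\sum w_i^2y_i$. The identity
$$\sum_{i<j}(w_i-w_j)^2(y_i-y_j)^2=4S+|y|^2+2(w\cdot y)^2$$
gives

$$3D=4(d-2H)^2-16H^2+\tfrac92|y|^2-2S+3(w\cdot y)^2.\tag{B4}$$

Expand $w$ and $y$ in the orthonormal vectors
$$\tfrac12(1,1,-1,-1),\qquad \tfrac12(1,-1,1,-1),\qquad \tfrac12(1,-1,-1,1),$$
with components $\alpha_k$ and $\eta_k$ respectively. Let $u=(\alpha_2\alpha_3,\alpha_1\alpha_3,\alpha_1\alpha_2)$. Then
$$H=u\cdot\eta,\qquad S=\tfrac14|\eta|^2+\tfrac12\Big[(\alpha\cdot\eta)^2-\sum_k\alpha_k^2\eta_k^2\Big].$$
With the matrix $A=2+\alpha\alpha^T$, Eq. (B4) becomes

$$3D=4(d-2H)^2+\sum_k\alpha_k^2\eta_k^2+2\left[\eta\cdot A\eta-8(u\cdot\eta)^2\right].\tag{B5}$$

Let $\sigma_2=|u|^2$ and $\sigma_3=\alpha_1^2\alpha_2^2\alpha_3^2$. Since $A^{-1}=\frac12(1-\frac13\alpha\alpha^T)$ and $(u\cdot\alpha)^2=9\sigma_3$, the Cauchy–Schwarz inequality gives
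$$(u\cdot\eta)^2\le\tfrac12(\sigma_2-3\sigma_3)\;\eta\cdot A\eta.$$
Schur's inequality for the three nonnegative numbers $\alpha_k^2$, whose sum is 1, reads $4\sigma_2\le1+9\sigma_3$. Hence $\sigma_2-3\sigma_3\le1/4$. The bracket in Eq. (B5) is therefore nonnegative, and $D\ge0$.

**Equality.** If $D=0$ and $\eta=0$, then $d=0$ and $x$ is constant. If $D=0$ and $\eta\ne0$, we need $\sigma_3=0$, $\sigma_2=1/4$, $\eta\propto u$ and $d=2H$. Up to relabeling, this means

$$w=(1,-1,0,0)/\sqrt2,\qquad z\propto(3,3,1,1),\tag{B6}$$

for which $D$ does vanish. In this state
$$\langle P_1\rangle=\langle P_2\rangle=\tfrac23,\quad \langle P_3\rangle=\langle P_4\rangle=0,\quad \langle Q_{12}\rangle=0,\quad \langle Q_{34}\rangle=1,$$
and the other four $\langle Q_{ij}\rangle$ equal $3/4$.

## APPENDIX C

In light-front dynamics with pair forces [11], the squared-mass operator is

$$M^2=\sum_i\varepsilon_i+\sum_{i<j}\frac{v_{ij}}{\zeta_i+\zeta_j},\qquad \varepsilon_i=\frac{\mathbf k_{i\perp}^2+m^2}{\zeta_i}.\tag{C1}$$

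The $\zeta_i$ are momentum fractions, with $\sum\zeta_i=1$. This operator has the cluster property for moving subsystems, which Eq. (3) lacks, but it is not fully rotationally invariant.

Suppose that $v_{i5}\ge-bP_i(s-\mu^2)$ and $v_{ij}\ge-b'Q_{ij}(s-\mu^2)$, with
$$0\le\mu\le2m,\qquad 0\le b\le\tfrac34,\qquad 0\le b'\le\tfrac25,\qquad b+b'\le1.$$
Put $\kappa=5\mu/2$ and $\vartheta_i=\varepsilon_i-\mu\kappa+\kappa^2\zeta_i$. Then $\vartheta_i\ge(2m-\mu)\kappa\ge0$ and $\sum\vartheta_i=\sum\varepsilon_i-\kappa^2$.

With $Z=\zeta_i+\zeta_j$ we have $s_{ij}/Z\le\varepsilon_i+\varepsilon_j$ and $\mu^2/Z\ge2\mu\kappa-\kappa^2Z$. Hence $(s_{ij}-\mu^2)/Z\le\vartheta_i+\vartheta_j$, and

$$M^2-\kappa^2\ge\sum_{i=1}^5\vartheta_i\Big(1-\sum_{j\ne i}b_{ij}\Pi_{ij}\Big).\tag{C2}$$

By Eq. (B2), the inner sum equals $4b/3$ for the antiquark and is at most $\max(5b'/2,\,b+b')$ for a quark. Every term is nonnegative, so $M\ge5\mu/2$.

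For $\Lambda=16.5$, Table I allows $b=2/3$, $b'=1/3$ and $\mu=2m$. This gives $M\ge2050$ MeV.

For $\Lambda=20.12$, the $\Delta$-type states of [2] involve only the $1^+$ diquark, so $b'=1/4$ is allowed. Equation (19) gives $B_{0^{-+}}(3.9\,m^2)=0.746$, so $b=3/4$ and $\mu^2=3.9\,m^2$ are allowed. This gives $M>2020$ MeV.

**Table I.** Threshold values of the functions (1) for $g=0.417$. Here $s$ is in units of $m^2$ and $\beta=\sqrt{1-4/s}$. For the two cutoffs, $(R,\ell)=(14.361,\,2.669)$ and $(18.009,\,2.894)$.

| Channel | $\rho_nG_n^2/(g\beta)$ | $\pi B_n(4m^2)/g$ | $B_n(4m^2)$, $\Lambda=16.5$ | $B_n(4m^2)$, $\Lambda=20.12$ |
|---|---|---|---|---|
| diquark $0^+$ | $(s-2)/6$ | $R/6$ | 0.318 | 0.398 |
| diquark $1^+$ | $(s+2)/18$ | $(R+4\ell)/18$ | 0.185 | 0.218 |
| meson $0^{-+}$ | $(s-2)/3$ | $R/3$ | 0.635 | 0.797 |
| meson $1^{--}$ | $(s+2)/9$ | $(R+4\ell)/9$ | 0.369 | 0.436 |
| meson $0^{++}$ | $(s-4)/3$ | $(R-2\ell)/3$ | 0.399 | 0.541 |
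| meson $1^{++}$ | $s/6$ | $(R+2\ell)/6$ | 0.436 | 0.526 |
| meson $2^{++}$ | $(3s+8)/30$ | $(3R+14\ell)/30$ | 0.356 | 0.418 |
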